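# Recovery of general nonlinearities in nonlocal wave equations from a single measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover $f$ in $\partial_t^2u+(-\Delta)^su+f(x,u)=0$ from exterior measurements. Uniqueness was known for homogeneous and certain polyhomogeneous $f$ of restricted growth, given the responses to all exterior inputs. We prove it for every Carathéodory nonlinearity that satisfies a local integrable bound and whose primitive is bounded below by a quadratic. No homogeneity, differentiability or upper growth bound is needed, and the initial data may be unknown. Given any a priori growth bound, however fast, one explicit input with an arbitrary nonzero spatial profile suffices. Finitely many smooth compactly supported inputs never suffice. Under the growth condition of the earlier works, with $f(x,0)=0$ and zero initial data, we also reconstruct $f$ from one input observed at one exterior point, with no sign condition.

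## 1. Introduction

Let $n\ge1$, $s\in(0,\infty)\setminus\mathbb N$ and $T>0$. Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set, and let $W_1,W_2\subset\mathbb R^n\setminus\overline\Omega$ be nonempty open sets. We consider real solutions of
$$
\begin{cases}
\partial_t^2u+(-\Delta)^su+f(x,u)=0&\text{in }\Omega\times(0,T),\\
u=\varphi&\text{in }(\mathbb R^n\setminus\Omega)\times(0,T),\\
u(0)=u_0,\quad \partial_tu(0)=u_1&\text{in }\Omega .
\end{cases}\tag{1}
$$
Throughout, $f(x,\tau)$ is a Carathéodory function: it is measurable in $x$ and continuous in $\tau$. We set $F(x,\tau)=\int_0^\tau f(x,\tau')\,d\tau'$. The identity $f=\tilde f$ means equality for a.e. $x$ and all $\tau\in\mathbb R$. The inverse problem is to determine $f$ from $(-\Delta)^su|_{W_2\times(0,T)}$, for $\varphi$ supported over $W_1$.

### Previous results

The earlier theory uses the growth condition
$$
f(\cdot,0)\in L^2(\Omega),\qquad |f(x,\tau)-f(x,\tau')|\le C\big(q(x)+|\tau|^r+|\tau'|^r\big)|\tau-\tau'|, \tag{G}
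$$
where $q\in L^p(\Omega)$, $r\ge0$, and

- $p\ge n/s$ and $r\le 2s/(n-2s)$ if $2s<n$;
- $p>2$ if $2s=n$;
- $p\ge2$ if $2s>n$.

Lin, Tyni and Zimmermann [LTZ1, Theorem 1.1] proved uniqueness when $f$ is $C^1$ in $\tau$, satisfies (G) and $F\ge0$, and is homogeneous of degree $r+1\in(1,2]$. They take $\Omega$ Lipschitz and $u_0=u_1=0$, and they use all $\varphi\in C_c^\infty(W_1\times(0,T))$.

The strongest later result for (1) known to us is [LTZ2]. It uses the same data and assumes (G) with bounded $q$, and $F\ge0$. It recovers $f$ when $f$ is a series of homogeneous terms with prescribed degrees and geometrically decaying bounds. If $f$ only has an asymptotic expansion of this type at $\tau=0$, it recovers the terms of the expansion.

Related works treat linear potentials [KLW], and homogeneous or polyhomogeneous terms in damped, third-order and weakly viscous equations [Z1, FYZ, Z2]. For the fractional Schrödinger equation, a potential is determined by one input [GRSU], and also by observation at one exterior point as the input varies [HL]. In the semilinear elliptic case, one input determines the nonlinearity along the corresponding solution [LL].

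### New results

Let $H=L^2(\Omega)$, with functions extended by zero. Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. We call $(f,u_0,u_1)$ an **admissible system** if:

- **(A1)** $M_R(x):=\sup_{|\tau|\le R}|f(x,\tau)|$ belongs to $L^1(\Omega)$ for each $R>0$;
- **(A2)** $F(x,\tau)\ge-\frac c2\tau^2-b(x)$ for some $c\ge0$ and $b\in L^1(\Omega)$;
- **(A3)** $u_0\in V$, $u_1\in H$ and $F(\cdot,u_0)\in L^1(\Omega)$.

This class contains the semilinear terms of [LTZ1, LTZ2]. It also contains $q(x)|\tau|^{\alpha}\operatorname{sgn}\tau$ for all $\alpha>0$ and $0\le q\in L^1(\Omega)$, and oscillating terms such as $\partial_\tau(e^{\tau^2}\sin^2e^\tau)$. It allows nonlinearities that vanish for $|\tau|\le1$, which no expansion at zero can detect.

An **input** is a function $\varphi\in C^\infty(\mathbb R^n\times[0,T))$ that vanishes near $t=0$ and for $x$ outside a compact subset of $W_1$. Solutions are finite-energy weak solutions, defined in Section 2. In the setting of [LTZ1] they are exactly the solutions used there. In general we do not claim that they are unique. We say that two systems **agree on $\varphi$** if some solution $u$ of the first and some solution $\tilde u$ of the second satisfy
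$$(-\Delta)^su=(-\Delta)^s\tilde u\quad\text{in }W_2\times(0,T).$$

Fix $A\in C_c^\infty((0,1))$ with $A(1/3)=1$ and $A(2/3)=-1$, and define the pulses
$$a_{\lambda,\varepsilon}(t)=\lambda\varepsilon^{-2}A''(t/\varepsilon).$$
For a nondecreasing function $\mu:[1,\infty)\to[1,\infty)$, put
$$
a_\mu(t)=\sum_{j\ge1}a_{\lambda_j,\varepsilon_j}(t-t_j),\qquad
\lambda_j=j!,\quad \varepsilon_j=\frac{\gamma\,2^{-j}}{\mu((j+1)!)},\quad t_j=\sum_{i<j}\varepsilon_i, \tag{2}
$$
where $\gamma$ is chosen so that $\sum_j\varepsilon_j=T$. Then $a_\mu\in C^\infty([0,T))$.

**Theorem A.** *Let $(f,u_0,u_1)$ and $(\tilde f,\tilde u_0,\tilde u_1)$ be admissible systems. Fix any nonzero $\Phi\in C_c^\infty(W_1)$.*

*(a) Problem (1) has a solution on $[0,T)$ for every input.*

*(b) If the systems agree on the inputs $\Phi(x)a_{j,T/m}(t)\in C_c^\infty(W_1\times(0,T))$ for all $j,m\in\mathbb N$, then $(f,u_0,u_1)=(\tilde f,\tilde u_0,\tilde u_1)$.*

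*(c) Suppose that $f$ satisfies $\|M_R\|_{L^1}=O(\mu(R))$ as $R\to\infty$. If the systems agree on the single input $\Phi(x)a_\mu(t)$, then $(f,u_0,u_1)=(\tilde f,\tilde u_0,\tilde u_1)$.*

*(d) Given finitely many inputs in $C_c^\infty(W_1\times(0,T))$, there is an admissible system $(f^*,u_0,u_1)$ with $f^*\ne f$ that agrees with $(f,u_0,u_1)$ on all of them.*

Part (b) contains the nonlinear uniqueness theorems of [LTZ1, LTZ2]. In (c), no growth bound is imposed on $\tilde f$. The choice $\mu(R)=e^R$ gives one input that works for all admissible nonlinearities of polynomial growth. This input is singular as $t\uparrow T$, and (d) shows that it cannot be replaced by a smooth compactly supported one.

Theorem A drops (G) and keeps a lower bound on $F$. The next theorem keeps (G), drops the lower bound, and replaces $W_2$ by a point.

**Theorem B.** *There are $\varepsilon_j\downarrow0$ and $\varphi_j\in C_c^\infty(W_1\times(\varepsilon_j,2\varepsilon_j))$, depending only on $\Omega,W_1,s,T$, with the following properties. Let $x_0\notin\overline\Omega$ and $u_0=u_1=0$, and let $f$ satisfy (G) and $f(x,0)=0$.*

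*(a) There is $T_f\in(0,T)$ such that, for every $J$, problem (1) with input $\sum_{j\le J}\varphi_j$ has a unique mild solution $u^J$ on $[0,T_f]$. The limit*
$$y(t)=\lim_{J\to\infty}(-\Delta)^su^J(x_0,t)$$
*exists and is $C^1$ on $(0,T_f]$. We call $y$ the response at $x_0$ to $\sum_{j\ge1}\varphi_j$.*

*(b) For every $\delta\in(0,T_f)$, the scalar function $y|_{(0,\delta)}$ determines $f$, through formula (13) below.*

*In particular, the responses at the one point $x_0$ to inputs in $C_c^\infty(W_1\times(0,T))$ determine $f$ within this class.*

### Method

As in [LTZ1], unique continuation shows that agreeing systems have the same solution. They therefore have the same initial data, and $f(x,u)=\tilde f(x,u)$. The task is to make $u(x,\cdot)$ take every real value.

In place of small-amplitude expansions we use large, short pulses, during which inertia dominates all other forces. The difficulty is that energy bounds do not control $f(x,u)$, even in $L^1$. We handle this with a cutoff lemma that is uniform in the pulse length and valid for all $s>0$. The same lemma gives existence without the sign condition $\tau f\ge0$ of Strauss [S].

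Probing at non-small amplitude was used for the local wave equation in [SS]. Encoding many experiments in one time-dependent input is a known device for linear problems; see, for example, [KLLY].

## 2. Preliminaries

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the spatial $L^2$ norm and inner product. We abbreviate $D^s=(-\Delta)^{s/2}$, $v'=\partial_tv$ and $f(v)=f(\cdot,v)$.

By the Poincaré inequality, $\|v\|_V=\|D^sv\|$ is an equivalent norm on $V$. The embedding $V\subset H$ is compact. Let $L$ be the positive self-adjoint operator in $H$ with quadratic form $\|\cdot\|_V^2$. For $Z\in C_c^\infty(\Omega)$ we have $LZ=(-\Delta)^sZ|_\Omega$.

For $g\in L^1(0,S;H)$ and data in $V\times H$, the equation $w''+Lw=g$ has a unique solution in $C([0,S];V)\cap C^1([0,S];H)$. It satisfies the energy identity and is given by Duhamel's formula. For zero data,
$$
w(t)=\int_0^t\frac{\sin((t-t')\sqrt L)}{\sqrt L}\,g(t')\,dt',\qquad
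w'(t)=\int_0^t\cos((t-t')\sqrt L)\,g(t')\,dt'. \tag{3}
$$

We use the following unique continuation theorem ([GSU] for $s<1$, [CMR] in general).

> **(UCP)** If $w\in L^2(\mathbb R^n)$ and $w=(-\Delta)^sw=0$ in a nonempty open set, then $w=0$.

For compactly supported $w\in L^2(\mathbb R^n)$ and $x\notin\operatorname{supp}w$,
$$
(-\Delta)^sw(x)=c_{n,s}\int\frac{w(x')\,dx'}{|x-x'|^{n+2s}},\qquad c_{n,s}=\frac{4^s\,\Gamma(n/2+s)}{\pi^{n/2}\,\Gamma(-s)}\ne0. \tag{4}
$$

**Lemma 1.** *For $\Phi\in C_c^\infty(W_1)$, let $k_\Phi=-(-\Delta)^s\Phi|_\Omega$. If $\Phi\ne0$, then $k_\Phi\neq0$ a.e. in $\Omega$. The functions $k_\Phi$ form a dense subspace of $H$.*

*Proof.* By (4), $k_\Phi$ is real-analytic. If its zero set has positive measure, it vanishes on a component of $\Omega$, and (UCP) gives $\Phi=0$. If $g\in H$ is orthogonal to every $k_\Phi$, then $g=(-\Delta)^sg=0$ in $W_1$, so $g=0$. ∎

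### Test functions

Let $X(S)=L^2(0,S;H^s(\mathbb R^n))\cap H^1(0,S;L^2(\mathbb R^n))$. For $0<\varepsilon\le1$, put
$$\|U\|_{X,\varepsilon}^2=\int_0^S\big(\|U\|^2+\|U'\|^2+\varepsilon^2\|D^sU\|^2\big)\,dt,\qquad \|U\|_X=\|U\|_{X,1}.$$
The space $X(S)$ embeds continuously in $C([0,S];L^2)$.

A **test function** is a bounded $\psi\in X(T)$ that vanishes outside a compact subset of $\Omega\times[0,T)$. Even reflection at $t=0$ and mollification give smooth test functions $\psi_\delta\to\psi$ in $X(T)$, with $\|\psi_\delta\|_\infty\le\|\psi\|_\infty$.

For a smooth test function $\psi$ we have, uniformly in $0<\varepsilon\le 1$,
$$\|\psi\zeta\|_{X,\varepsilon}\le C_\psi\|\zeta\|_{X,\varepsilon}. \tag{5}$$
The standard product estimate in $H^s\cap L^\infty$ and the product rule in $t$ give
$$\|\psi\zeta\|_X\le C\big(\|\psi\|_\infty\|\zeta\|_X+\|\zeta\|_\infty\|\psi\|_X\big)$$
for bounded $\psi,\zeta\in X(S)$. Apply this to $(\psi-\psi_\delta)\zeta$, and apply (5) to $\psi_\delta\zeta$. It follows that, for every test function $\psi$,
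$$\sup\{\|\psi\zeta\|_X:\ 0\le\zeta\le1,\ \|\zeta\|_X\le\eta\}\to0\quad\text{as }\eta\to0. \tag{6}$$

### Solutions

Put $v=u-\varphi$ and $h=-(-\Delta)^s\varphi|_\Omega\in C([0,T);H)$. Then (1) reads $v''+Lv+f(v)=h$. We refer to either $u$ or $v$ as the solution. Define
$$
\mathcal L_v(\psi)=\int_0^T\big[-(v',\psi')+(D^sv,D^s\psi)-(h,\psi)\big]\,dt-(u_1,\psi(0))
$$
and
$$E(v_0,v_1)=\tfrac12\|v_1\|^2+\tfrac12\|v_0\|_V^2+\int_\Omega F(x,v_0)\,dx.$$

**Definition.** A **solution** for an admissible system is a function $v\in L^\infty_{\rm loc}([0,T);V)$, with $v'\in L^\infty_{\rm loc}([0,T);H)$ and $v(0)=u_0$, such that:

- **(E)** $E(v(t),v'(t))\le E(u_0,u_1)+\int_0^t(h,v')$ for a.e. $t$;
- **(W)** $\mathcal L_v(\psi)+\iint f(v)\psi=0$ for every test function $\psi$ with $f(v)\psi\in L^1$.

Condition (W) is in the spirit of the renormalized solutions of DiPerna and Lions. If $f(v)\in L^1_{\rm loc}(\Omega\times[0,T))$, approximation by $\psi_\delta$ shows that (W) is the usual distributional formulation.

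Under (G), the Hölder and Sobolev inequalities give
$$\|f(v)-f(w)\|\le C(1+\|v\|_V+\|w\|_V)^r\|v-w\|_V; \tag{7}$$
see [LTZ1, Section 3]. In this case a **mild solution** on $[0,S]$ is a function $v\in C([0,S];V)$ satisfying Duhamel's formula with source $h-f(v)$. By (7) and Gronwall's inequality, there is at most one.

Under (G), every solution in the sense of the definition has $f(v)\in L^\infty_{\rm loc}([0,T);H)$. Projecting onto the eigenfunctions of $L$ shows that it is mild. Our solutions therefore coincide with those of [LTZ1] in their setting.

## 3. A uniform cutoff lemma

For large $s$, composition with a smooth cutoff function does not obey a linear bound on $H^s$. The following lemma is a substitute. Its proof adapts the Maz'ya–Adams smooth truncation of positive potentials (see [AH, Chapter 3]), using Meyer's telescoping argument [M].

**Lemma 2.** *Let $U\in X(S)$, $R>0$ and $0<\varepsilon\le1$. There is $\zeta\in X(S)$ such that*
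$$0\le\zeta\le1,\qquad \zeta=1\ \text{ a.e. on }\{|U|\ge R\},\qquad \|\zeta\|_{X,\varepsilon}\le \frac CR\|U\|_{X,\varepsilon},$$
*where $C$ depends only on $n,s,S$.*

*Proof.* By reflection and a cutoff in time, we may work on $\mathbb R^{n+1}$. Dividing $U$ by $R$ and dilating $x$ by $\varepsilon^{1/s}$ reduces the claim to $R=\varepsilon=1$. In this proof, $\|\cdot\|_2$ is the norm of $L^2(\mathbb R^{n+1})$. Put
$$\delta_j(x,t)=(2^{j/s}x,2^jt),\qquad \omega(\xi,\eta)=(1+|\xi|^{2s}+\eta^2)^{1/2}.$$
For a multi-index $\alpha=(\alpha_x,\alpha_t)$, put $[\alpha]=|\alpha_x|/s+\alpha_t$.

*Step 1: positive majorants.* Choose a real even $\chi\in C_c^\infty(\mathbb R^{n+1})$, supported in the unit ball and equal to $1$ near $0$. Define
$$\widehat U_0=\chi\widehat U,\qquad \widehat U_j=(\chi\circ\delta_j^{-1}-\chi\circ\delta_{j-1}^{-1})\widehat U\quad(j\ge1).$$
On $\operatorname{supp}\widehat U_j$, the weight $\omega$ is comparable to $2^j$. Hence
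$$U=\sum_jU_j,\qquad \sum_j4^j\|U_j\|_2^2\le C\|U\|_X^2.$$

Choose a Schwartz function $\kappa$ with $\widehat\kappa=1$ on the unit ball. Let $\rho(z)=C_1(1+|z|^2)^{-(n+2)/2}$ on $\mathbb R^{n+1}$, with $C_1$ so large that $|\kappa|\le\rho$. Then $\rho$ is integrable and $|\partial^\alpha\rho|\le C_\alpha\rho$.

Let $\kappa_j=(\det\delta_j)\,\kappa\circ\delta_j$, and define $\rho_j$ in the same way. Since $U_j=\kappa_j*U_j$, the smooth functions $P_j=\rho_j*|U_j|$ satisfy
$$|U_j|\le P_j,\qquad \|P_j\|_2\le C\|U_j\|_2,\qquad |\partial^\alpha P_j|\le C_\alpha2^{j[\alpha]}P_j.$$
Set $\Sigma_{-1}=0$ and $\Sigma_j=P_0+\dots+P_j$. The functions $\Sigma_j$ converge in $L^2$ to a function $\Sigma\ge|U|$.

*Step 2: truncation.* Choose a smooth $\Theta:\mathbb R\to[0,1]$ with $\Theta(0)=0$ and $\Theta=1$ on $[1,\infty)$. Then $\zeta=\Theta(\Sigma)$ has the two required pointwise properties. Moreover, $\zeta=\sum_j\zeta_j$ in $L^2$, where
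$$\zeta_j=\Theta(\Sigma_j)-\Theta(\Sigma_{j-1})=P_j\int_0^1\Theta'(\Sigma_{j-1}+\theta P_j)\,d\theta.$$
By positivity, $Q=\Sigma_{j-1}+\theta P_j$ satisfies $|\partial^\alpha Q|\le C_\alpha2^{j[\alpha]}Q$. Every derivative of $\Theta$ of positive order vanishes at $Q$ unless $Q\le1$. The chain rule therefore gives $|\partial^\alpha(\Theta'(Q))|\le C_\alpha2^{j[\alpha]}$. By Leibniz's rule,
$$|\partial^\alpha\zeta_j|\le C_\alpha2^{j[\alpha]}P_j.$$

*Step 3: summation.* For an integer $d\ge\max(1,s)$,
$$4^j+\omega^2\le C4^j\big(1+|\delta_j^{-1}(\xi,\eta)|^2\big)^d.$$
Step 2 and Plancherel's theorem give
$$\|(2^j+2^{-j}\omega^2)\widehat\zeta_j\|_2\le C2^j\|U_j\|_2.$$
The sum $\sum_j(2^j/\omega+\omega/2^j)^{-2}$ is bounded independently of $\omega$. By the Cauchy–Schwarz inequality,
$$\omega^2|\widehat\zeta|^2\le C\sum_j(2^j+2^{-j}\omega^2)^2|\widehat\zeta_j|^2.$$
Integration gives $\|\zeta\|_X^2\le C\sum_j4^j\|U_j\|_2^2\le C\|U\|_X^2$. ∎

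## 4. Energy bounds and existence

By (E) and (A2), every solution satisfies
$$\|v'(t)\|^2+\|v(t)\|_V^2\le C_0+c\|v(t)\|^2+2\int_0^t(h,v')\quad\text{for a.e. }t, \tag{8}$$
where $C_0=2|E(u_0,u_1)|+2\|b\|_{L^1}$. Put
$$N(t)=\int_0^t\|h\|,\qquad Y(t)=\operatorname*{ess\,sup}_{(0,t)}\|v'\|.$$
Then (8) gives $Y(t)^2\le C_0+c(\|u_0\|+\int_0^tY)^2+2N(t)Y(t)$. Hence
$$Y(t)\le2N(t)+\sqrt{C_0}+\sqrt c\,\Big(\|u_0\|+\int_0^tY\Big).$$
By Gronwall's inequality,
$$\|v'(t)\|\le C(1+N(t))\quad\text{for a.e. }t\in(0,T). \tag{9}$$
The constant depends on the system and on $T$, but not on the input or the choice of solution.

### Proof of Theorem A(a)

*Step 1: approximate problems.* Let $G=F+\frac c2\tau^2+b\ge0$. Choose measurable sets $\Omega_m\subset\Omega$, with $|\Omega\setminus\Omega_m|\le2^{-m}$, on which $M_{2m}+|b|$ is bounded. Take $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
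$$G_m=\mathbf 1_{\Omega_m}(x)\,\chi(\tau/m)\,G,\qquad g_m=\partial_\tau G_m,\qquad f_m=g_m-c\tau.$$
Then $0\le G_m\le G$, and $g_m$ is a bounded Carathéodory function. Also,
$$|f_m(x,\tau)|\le M_R(x)+cR\quad\text{for }|\tau|\le R\le m.$$
By the Borel–Cantelli lemma, almost every $x$ lies in $\Omega_m$ for all large $m$.

Let $T_m=(1-2^{-m})T$. For $w\in C([0,T_m];H)$, solve the linear equation $v''+(L-c)v=h-g_m(w)$ with data $(u_0,u_1)$. The map $w\mapsto v$ is continuous on $C([0,T_m];H)$. Its range is bounded in $C([0,T_m];V)\cap C^1([0,T_m];H)$, and so is relatively compact. Schauder's theorem gives a fixed point $v_m$, which solves $v_m''+Lv_m+f_m(v_m)=h$.

The linear energy identity, the chain rule in $t$, and $G_m(u_0)\le G(u_0)$ give
$$
\tfrac12\|v_m'\|^2+\tfrac12\|v_m\|_V^2+\int_\Omega G_m(v_m)\le E(u_0,u_1)+\int_\Omega b+\tfrac c2\|v_m\|^2+\int_0^t(h,v_m'). \tag{10}
$$

*Step 2: the limit and (E).* By (10), the functions $v_m$ satisfy (8) and (9) uniformly. Compactness and a diagonal argument give a subsequence and a limit $v$ such that, for each $S<T$:

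- $v_m\to v$ in $C([0,S];H)$ and almost everywhere;
- $(v_m,v_m')\to(v,v')$ weak-$*$ in $L^\infty(0,S;V\times H)$.

In particular, $G_m(v_m)\to G(v)$ and $f_m(v_m)\to f(v)$ almost everywhere. Integrate (10) against a nonnegative function in $C_c((0,T))$. Weak lower semicontinuity and Fatou's lemma then give (E).

*Step 3: the equation (W).* Let $\psi$ be a test function with $f(v)\psi\in L^1$, supported in $\{t<S\}$ for some $S<T$. Take $m$ so large that $T_m>S$. Let $\zeta=\zeta_{m,R}$ be the cutoff of Lemma 2 for $v_m\in X(S)$, at level $R$ and with $\varepsilon=1$. Then $\|\zeta\|_X\le C/R$, uniformly in $m$.

Testing the equation of $v_m$ with $\psi(1-\zeta)$ gives
$$
\mathcal L_{v_m}(\psi)+\iint f(v)\psi
=\mathcal L_{v_m}(\psi\zeta)+\iint f(v)\psi\zeta+\iint\big(f(v)-f_m(v_m)\big)\psi(1-\zeta).
$$
The first term on the right is at most $C\|\psi\zeta\|_X$ in absolute value. By (6), it tends to $0$ as $R\to\infty$, uniformly in $m$. So does the second term, because $f(v)\psi\in L^1$, $0\le\zeta\le1$ and $\|\zeta\|_{L^2}\le C/R$.

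For fixed $R$ and $m\ge R$, the third integrand is dominated by $|f(v)\psi|+\|\psi\|_\infty(M_R+cR)$. It tends to $0$ a.e. as $m\to\infty$. Letting first $m\to\infty$ and then $R\to\infty$ proves (W). ∎

## 5. Short pulses

**Proposition 3.** *Fix an admissible system and $k\in H$. Let $\lambda_j\to\infty$, $\varepsilon_j\to0$ and $0\le t_j<t_j+\varepsilon_j<T$. Let $v_j$ be any solutions whose sources satisfy*
$$h_j(t)=a_{\lambda_j,\varepsilon_j}(t-t_j)\,k\quad\text{for }t_j<t<t_j+\varepsilon_j.$$
*Put $N_j=\int_0^{t_j}\|h_j\|$. Assume that, for every $R\ge1$,*
$$
\frac{\varepsilon_jN_j}{\lambda_j}\to0,\qquad \frac{\|v_j(t_j)\|}{\lambda_j}\to0,\qquad \frac{\varepsilon_j^2}{\lambda_j}\|M_{R\lambda_j}\|_{L^1}\to0. \tag{11}
$$
*Then $U_j(\sigma):=\lambda_j^{-1}v_j(t_j+\varepsilon_j\sigma)$ converges to $A(\sigma)k$ in $C([0,1];H)$.*

*Proof.* We may assume $\varepsilon_j\le1$. Primes on functions of $\sigma$ denote $\partial_\sigma$.

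*Step 1: bounds.* We have $\int_0^{t_j+\varepsilon_j}\|h_j\|\le N_j+C\lambda_j/\varepsilon_j$. By (9) and (11), $U_j'$ is bounded in $L^\infty(0,1;H)$. Since $U_j(0)\to0$, so is $U_j$.

Estimate (9) also gives $|\int_0^{t_j}(h_j,v_j')|\le CN_j(1+N_j)$. Multiplying (8) by $\varepsilon_j^2/\lambda_j^2$, we obtain
$$
\|U_j'(\sigma)\|^2+\varepsilon_j^2\|U_j(\sigma)\|_V^2\le o(1)+2\int_0^\sigma A''\,(k,U_j')\quad\text{for a.e. }\sigma, \tag{12}
$$
where $o(1)$ is uniform in $\sigma$. In particular, $\|U_j\|_{X,\varepsilon_j}\le C$.

*Step 2: the nonlinear force disappears.* Define
$$\ell_j(\Psi)=\int_0^1\big[-(U_j',\Psi')+\varepsilon_j^2(D^sU_j,D^s\Psi)-A''(k,\Psi)\big]\,d\sigma.$$
By Step 1, $|\ell_j(\Psi)|\le C\|\Psi\|_{X,\varepsilon_j}$.

Fix $\psi\in C_c^\infty(\Omega\times(0,1))$. Let $\zeta$ be the cutoff of Lemma 2 for $U_j$, at level $R$ and with $\varepsilon=\varepsilon_j$. Almost everywhere on $\{\psi(1-\zeta)\ne0\}$ we have $|\lambda_jU_j|\le R\lambda_j$. After rescaling time, $\psi(1-\zeta)$ is therefore allowed in (W), and
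$$\ell_j(\psi(1-\zeta))=-\frac{\varepsilon_j^2}{\lambda_j}\iint f(\lambda_jU_j)\,\psi(1-\zeta).$$
By (5), $|\ell_j(\psi\zeta)|\le C_\psi/R$. Thus
$$|\ell_j(\psi)|\le \frac{C_\psi}{R}+\|\psi\|_\infty\frac{\varepsilon_j^2}{\lambda_j}\|M_{R\lambda_j}\|_{L^1}.$$
Letting $j\to\infty$ and then $R\to\infty$ gives $\ell_j(\psi)\to0$.

*Step 3: the weak limit.* The middle term of $\ell_j(\psi)$ is $O(\varepsilon_j)$. Hence every weak limit point $P$ of $U_j'$ in $L^2(\Omega\times(0,1))$ satisfies $P'=A''k$ in distributions. So $P-A'k$ is independent of $\sigma$.

Since $A$ vanishes near $0$, (12) shows that $P$ vanishes there too. Therefore $P=A'k$, and the whole sequence $U_j'$ converges weakly to $A'k$.

*Step 4: strong convergence.* Integrate (12) over $\sigma$. Weak convergence and dominated convergence give
$$\limsup_j\int_0^1\|U_j'\|^2\,d\sigma\le\|k\|^2\int_0^1\Big(\int_0^\sigma2A''A'\Big)d\sigma=\int_0^1\|A'k\|^2\,d\sigma.$$
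So $U_j'\to A'k$ strongly in $L^2(0,1;H)$. Since $U_j(0)\to0$, integration in $\sigma$ finishes the proof. ∎

## 6. Proof of Theorem A(b)–(d)

We represent each solution by $v(x,t)=u_0(x)+\int_0^tv'(x,t')\,dt'$. For a.e. $x$, this function is continuous in $t\in[0,T)$.

**Lemma 4.** *Suppose two admissible systems agree on an input, through solutions $v$ and $\tilde v$. Then $v=\tilde v$, $u_0=\tilde u_0$ and $u_1=\tilde u_1$. Moreover, for a.e. $x$,*
$$f(x,v(x,t))=\tilde f(x,v(x,t))\quad\text{for all }t\in[0,T).$$

*Proof.* The difference $w=v-\tilde v$ is continuous in time with values in $L^2(\mathbb R^n)$. Hence $w(t)=(-\Delta)^sw(t)=0$ in $W_2$ for every $t$. By (UCP), $v=\tilde v$, and so $u_0=\tilde u_0$.

Fix $S<T$. Let $\zeta_R$ be the cutoff of Lemma 2 for $v\in X(S)$, at level $R$ and with $\varepsilon=1$. Then $\zeta_R\to0$ in $C([0,S];L^2)$ as $R\to\infty$.

Let $\psi$ be a smooth test function supported in $\{t<S\}$. The function $\psi(1-\zeta_R)$ is allowed in (W) for both systems. Subtracting the two identities gives
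$$\iint(f(v)-\tilde f(v))(1-\zeta_R)\psi=\big(u_1-\tilde u_1,\ (1-\zeta_R(0))\psi(0)\big).$$
Taking $\psi$ with $\psi(0)=0$ shows that $(f(v)-\tilde f(v))(1-\zeta_R)=0$ a.e. Letting $R\to\infty$ gives $f(v)=\tilde f(v)$ a.e.

The left side now vanishes for every $\psi$. Letting $R\to\infty$ again gives $u_1=\tilde u_1$. The last assertion follows from Fubini's theorem and continuity in $t$. ∎

**A common conclusion.** Suppose that $v_j$ are solutions of both systems, as in Lemma 4, and that Proposition 3 applies to them with $k=k_\Phi$. Along a subsequence, for a.e. $x$,
$$\frac{v_j(x,t_j+\varepsilon_j/3)}{\lambda_j}\to k(x),\qquad \frac{v_j(x,t_j+2\varepsilon_j/3)}{\lambda_j}\to-k(x).$$
By Lemma 1, $k(x)\ne0$ for a.e. $x$. Fix $x$ outside the countably many exceptional null sets, and let $\tau\in\mathbb R$. Since $\lambda_j\to\infty$, the intermediate value theorem shows that $v_j(x,\cdot)$ takes the value $\tau$ for some $j$. Lemma 4 gives $f(x,\tau)=\tilde f(x,\tau)$.

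Thus $f=\tilde f$, and the initial data coincide by Lemma 4. For (b) and (c), it remains only to verify (11).

**Proof of (b).** Take $t_j=0$, $\lambda_j=j$ and $\varepsilon_j=T/m_j$, where $m_j>j$ is so large that $\varepsilon_j^2\|M_{j^2}\|_{L^1}\le1$. Let $v_j$ be the common solution for the input $\Phi a_{j,\varepsilon_j}$. Then $N_j=0$ and $v_j(t_j)=u_0$. For $j\ge R$, the third quantity in (11) is at most $1/j$. So (11) holds. ∎

**Proof of (c).** Use the parameters in (2), and let every $v_j$ be the common solution $v$ for the input $\Phi a_\mu$. The sequence $\varepsilon_i$ decreases, and $\sum_{l\le i}l!\le2\,i!$. Hence
$$N(t_{i+1})\le C\sum_{l\le i}\frac{\lambda_l}{\varepsilon_l}\le \frac{2C\lambda_i}{\varepsilon_i}.$$
It follows that $\varepsilon_jN_j/\lambda_j=O(1/j)$. By (9), for $j\ge2$,
$$\|v(t_j)\|\le\|u_0\|+C\sum_{i<j}(\varepsilon_i+\lambda_i)\le C'\lambda_{j-1}=C'\lambda_j/j.$$
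Finally, $R\lambda_j\le(j+1)!$ for $j\ge R$, so
$$\varepsilon_j^2\|M_{R\lambda_j}\|_{L^1}\le C\varepsilon_j^2\,\mu((j+1)!)=C\gamma2^{-j}\varepsilon_j\to0.$$
This proves (11). ∎

**Proof of (d).** Let $v_1,\dots,v_J$ be solutions for the given inputs. By (9), each $v_i'$ belongs to $L^\infty(0,T;H)$. Therefore
$$m(x)=|u_0(x)|+\sum_{i=1}^J\int_0^T|v_i'(x,t)|\,dt$$
is finite a.e., and $|v_i(x,t)|\le m(x)$. Choose a nonzero $\beta\in C_c^\infty((0,1))$ with $\beta\ge0$, and put
$$f^*(x,\tau)=f(x,\tau)+\beta(\tau-m(x)).$$
Its primitive satisfies $F^*\ge F$. For $\tau\le m(x)$ we have $f^*=f$ and $F^*=F$. Hence $(f^*,u_0,u_1)$ is admissible, and every $v_i$ is a solution for it. Yet $f^*\ne f$. ∎

This modification preserves (G), the value $f(x,0)$ and smoothness in $\tau$. The obstruction in (d) is therefore also present within the class of Theorem B.

## 7. Proof of Theorem B

**Step 1: the input.** For each ball $B\Subset\Omega$ with rational centre and radius, choose $\chi_{B,l}\in C_c^\infty(B)$ with $0\le\chi_{B,l}\le1$ and $\chi_{B,l}\to\mathbf 1_B$ pointwise as $l\to\infty$. Let $\mathcal D$ be the countable set of all functions $\tau\chi_{B,l}$ with $\tau\in\mathbb Q$. Let $(Z_j)_{j\ge1}$ list every element of $\mathcal D$ infinitely often. Put
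$$\varepsilon_0=T,\qquad \varepsilon_j=4^{-j}e^{-\|Z_j\|_V}\varepsilon_{j-1},\qquad I_j=(\varepsilon_j,2\varepsilon_j).$$
The intervals $I_j$, $j\ge1$, have disjoint closures in $(0,T)$.

Choose $\theta_j\in C_c^\infty(I_j)$ with $0\le\theta_j\le1$ and $\theta_j(\varepsilon_j\sigma)\to1$ for each $\sigma\in(1,2)$. Set $z_j(t)=\theta_j(t)Z_j$.

By Lemma 1, we can choose $\alpha_j,\beta_j\in C_c^\infty(W_1)$ with $k_{\alpha_j}$ and $k_{\beta_j}$ arbitrarily close in $H$ to $Z_j$ and $LZ_j$, respectively. Define
$$\varphi_j=\theta_j''\alpha_j+\theta_j\beta_j,\qquad e_j=-(-\Delta)^s\varphi_j|_\Omega-(z_j''+Lz_j).$$
We make the approximations so close that $\sup_t\|e_j(t)\|\le1/j$. None of these choices depends on $f$ or $x_0$.

**Step 2: the response.** For $J\in\mathbb N\cup\{\infty\}$, put $z^J=\sum_{j\le J}z_j$ and $e^J=\sum_{j\le J}e_j$. For finite $J$, the function $v=z^J+w$ is a mild solution for the input $\sum_{j\le J}\varphi_j$ exactly when
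$$w''+Lw=g^J[w]:=e^J-f(z^J+w),\qquad w(0)=w'(0)=0.$$
We solve this equation for $J=\infty$ as well.

Let $w,\tilde w$ lie in the closed unit ball of $C([0,S];V)$. By (7) and $f(0)=0$,
$$\|g^J[w](t)\|\le\varrho(t),\qquad \|g^J[w](t)-g^J[\tilde w](t)\|\le\varrho(t)\|w(t)-\tilde w(t)\|_V,$$
where $\varrho(t)=C(1+\|z^\infty(t)\|_V)^{r+1}$. The choice of $\varepsilon_i$ gives
$$\int_{I_i}\varrho\le C\varepsilon_ie^{\|Z_i\|_V}=C4^{-i}\varepsilon_{i-1}.$$
Outside the intervals $I_i$, the function $\varrho$ is constant. Hence $\varrho\in L^1(0,T)$.

Choose $S=T_f<T$ with $\int_0^{T_f}\varrho\le1/2$. For every $J$, formula (3) with source $g^J[w]$ defines a contraction of the unit ball with constant $1/2$. Its fixed point $w^J$ also belongs to $C^1([0,T_f];H)$. Since $g^J=g^\infty$ for $t\ge2\varepsilon_{J+1}$,
$$\|w^J-w^\infty\|_{C([0,T_f];V)}\le4\int_0^{2\varepsilon_{J+1}}\varrho\to0.$$

Write $w=w^\infty$, and let $K(x)=c_{n,s}|x-x_0|^{-n-2s}$ for $x\in\Omega$. This function is bounded and nowhere zero. By (4), the limit defining $y$ exists, and
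$$y(t)=\sum_j(-\Delta)^s\varphi_j(x_0,t)+(K,z^\infty(t))+(K,w(t)).$$
The sums are locally finite for $t>0$, so $y$ is $C^1$ on $(0,T_f]$. Uniqueness of mild solutions was noted in Section 2. This proves (a).

**Step 3: the reconstruction formula.** Fix $Z\in\mathcal D$. We claim that
$$
\boxed{\ \int_\Omega f(x,Z(x))\,K(x)\,dx=-\lim_{\substack{j\to\infty\\ Z_j=Z}}\frac{y'(2\varepsilon_j)}{\varepsilon_j}.\ } \tag{13}
$$
All the functions $\varphi_i$ and $z_i$ vanish in a neighbourhood of $t=2\varepsilon_j$. So $y'(2\varepsilon_j)=(K,w'(2\varepsilon_j))$. With $g=g^\infty[w]$, formula (3) gives
$$w'(2\varepsilon_j)=\int_0^{2\varepsilon_j}\cos\big((2\varepsilon_j-t)\sqrt L\big)\,g(t)\,dt.$$

First consider $t<\varepsilon_j$. Outside the intervals $I_i$ we have $g=-f(w)$, so $\|g\|\le C\|w\|_V$. Since $w$ is continuous in $V$ and $w(0)=0$,
$$\int_0^{\varepsilon_j}\|g\|\le C\sum_{i>j}4^{-i}\varepsilon_{i-1}+C\varepsilon_j\sup_{t\le\varepsilon_j}\|w(t)\|_V=o(\varepsilon_j).$$

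On $I_j$, write $t=\varepsilon_j\sigma$. Along the indices with $Z_j=Z$, estimate (7) gives
$$g(\varepsilon_j\sigma)=e_j(\varepsilon_j\sigma)-f\big(\theta_j(\varepsilon_j\sigma)Z+w(\varepsilon_j\sigma)\big)\to-f(Z)$$
in $H$ for each $\sigma\in(1,2)$, with a uniform bound. The operators $\cos(\varepsilon_j(2-\sigma)\sqrt L)$ have norm at most one and converge strongly to the identity. Dominated convergence now gives $\varepsilon_j^{-1}w'(2\varepsilon_j)\to-f(Z)$ in $H$. This proves (13).

**Step 4: recovery of $f$.** The right side of (13) depends only on $y|_{(0,\delta)}$. Take $Z=\tau\chi_{B,l}$ and let $l\to\infty$. By (G), dominated convergence and $f(x,0)=0$, we recover
$$\int_Bf(x,\tau)K(x)\,dx$$
for every rational ball $B\Subset\Omega$ and every $\tau\in\mathbb Q$. Since $K$ is nowhere zero, Lebesgue's differentiation theorem determines $f(x,\tau)$ for a.e. $x$ and all rational $\tau$. Continuity in $\tau$ determines the remaining values. ∎
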